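\documentclass{amsart}

\usepackage{amssymb}
\usepackage{geometry}

\title[Equilibration of a discretized fourth order diffusion equation]{An Elementary Proof of Equilibration for a Discretized Fourth Order Diffusion Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\setR}{{\mathbb R}}
\newcommand{\setN}{{\mathbb N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dff}{\mathrm{D}}
\newcommand{\ons}{\mathbf{K}}
\newcommand{\ent}{\mathcal{H}}
\newcommand{\fish}{\mathcal{I}}
\newcommand{\mf}{\mathfrak{M}}
\newcommand{\prb}{\mathcal{P}_+}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\bj}{{\mathbf j}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\bl}{{\mathbf l}}
\newcommand{\nbh}[2]{#1\leftrightarrow#2}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\begin{abstract}
  We give a short, self-contained proof of the theorem of Maas and Matthes
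  on the exponential decay of entropy and Fisher information
  in their finite volume scheme for the quantum drift diffusion equation.
  The hypotheses and the rates are unchanged, for every dimension and every mesh size.
  The entropy dissipation is written as a sum over lattice paths of length two,
  and is estimated by one inequality for four positive numbers, which follows from $\log r\le r-1$.
  Applied to a lattice square, this inequality replaces the tensorization argument.
  Applied to a square that is folded onto a segment, it replaces the theory of birth and death chains.
  No Bochner identity, coupling or Riemannian Hessian is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The QDD equation}
This note is concerned with a finite volume scheme for the quantum drift diffusion (QDD) equation
\begin{align}
  \label{eq:qdd}
  \partial_t u = -\nabla\cdot\left(u\nabla\left[\frac{\Delta u}{u}+\Delta\log u-W\right]\right)
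  \quad\text{on $\Omega=[0,1]^d$},
\end{align}
which also carries the names of Derrida, Lebowitz, Speer and Spohn \cite{DLSS}.
The unknown is a probability density, and $W=|\nabla V|^2-2\Delta V$ for a smooth potential $V$.
Our standing hypotheses are
\begin{align}
  \label{eq:hyp}
  V(x)=V^{[1]}(x_1)+\cdots+V^{[d]}(x_d)
  \qquad\text{and}\qquad
  \nabla^2V\ge\lambda>0 .
\end{align}
The scheme is due to Maas and Matthes \cite{MM},
who showed that it equilibrates at the rates known for \eqref{eq:qdd},
up to an error of second order in the mesh size.
Our purpose is to give an elementary proof of their result.
For a different scheme with a similar property in one dimension, see the recent work \cite{MS}.

\subsection{Structural properties}
Let $\pi=e^{-V}/Z$ have unit mass, and consider the entropy and the Fisher information
\[
  \ent(u)=\int_\Omega u\log(u/\pi)\dd x,\qquad \fish(u)=\int_\Omega u\,|\nabla\log(u/\pi)|^2\dd x .
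\]
In terms of the Onsager operator $\ons_u\xi=-\nabla\cdot(u\nabla\xi)$ of the Wasserstein metric,
\eqref{eq:qdd} with variational boundary conditions is the gradient flow $\partial_tu=-\ons_u\dff_u\fish$, see \cite{GST}.
The gradient flow of $\ent$ is a linear Fokker-Planck equation, and $\fish(u)=\dff_u\ent[\ons_u\dff_u\ent]$.
By means of this identity, convexity of $\ent$ translates into decay of both functionals
along \eqref{eq:qdd} at rate $(2\lambda)^2$, see \cite{DM,MMS}.
The scheme is built so as to keep the identity.

\subsection{Discretization and main result}
Let $h=1/N$ with $N\in\setN$, and divide $\Omega$ into cubes $\omega_\bi$ of side length $h$,
labeled by $\bi\in J^h=\{1,\ldots,N\}^d$.
We write $\nbh\bi\bj$ if $|\bi-\bj|=1$; the sum $\sum_{\nbh\bi\bj}$ counts each such edge once.
Vectors $U\in\setR^{J^h}$ are identified with piecewise constant functions on $\Omega$,
and are paired by $P[U]=h^d\sum_\bi P_\bi U_\bi$.
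Let $\prb(J^h)$ be the set of strictly positive vectors of unit mass.
With $V_\bi$ the average of $V$ over $\omega_\bi$, put
\[
  \Pi^h_\bi=\frac{e^{-V_\bi}}{Z^h},\qquad p_\bi=\sqrt{\Pi^h_\bi},\qquad \rho_\bi=\frac{U_\bi}{\Pi^h_\bi},
\]
where $Z^h$ is such that $\Pi^h\in\prb(J^h)$.
The discrete entropy is
\[
  \ent^h(U)=h^d\sum_\bi U_\bi\log\rho_\bi\ \ge0.
\]
Since $\log\pi$ has average $\log\Pi^h_\bi-\log(Z/Z^h)$ over $\omega_\bi$,
this equals $\ent(U)-\log(Z/Z^h)$, which is the definition in \cite{MM}.
The discrete Onsager operator, of the type introduced in \cite{Maas,Mielke11}, is given by
\begin{align}
  \label{eq:dons}
  P[\ons^h_UQ]=h^{d-2}\sum_{\nbh\bi\bj}p_\bi p_\bj\,\Lambda(\rho_\bi,\rho_\bj)\,(P_\bi-P_\bj)(Q_\bi-Q_\bj),
  \qquad \Lambda(a,b)=\int_0^1a^{1-s}b^s\dd s .
\end{align}
It is symmetric and positive semi-definite, it annihilates constants, and its values have zero mass.
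We have $(\dff_U\ent^h)_\bi=1+\log\rho_\bi$ and $\Lambda(a,b)\log(a/b)=a-b$,
so the discrete Fisher information is
\begin{align}
  \label{eq:dfish}
  \fish^h(U):=\dff_U\ent^h[\ons^h_U\dff_U\ent^h]=h^{d-2}\sum_{\nbh\bi\bj}p_\bi p_\bj\,\phi(\rho_\bi,\rho_\bj),
  \qquad \phi(a,b)=(a-b)\log\frac ab\ \ge0 .
\end{align}
The scheme is the following ordinary differential equation on $\prb(J^h)$:
\begin{align}
  \label{eq:scheme}
  \dot U=-\ons^h_U\dff_U\fish^h .
\end{align}

\begin{thm}[{Maas and Matthes \cite[Theorem 1]{MM}}]
  \label{thm:main}
  Assume \eqref{eq:hyp}, and let
  \begin{align}
    \label{eq:lambdah}
    \lambda^h=\frac2{h^2}\big(1-e^{-\lambda h^2/2}\big)=\lambda+O(h^2).
  \end{align}
  For each $U_0\in\prb(J^h)$, the solution $U_t$ of \eqref{eq:scheme} exists for all $t\ge0$.
  For $t\ge t'\ge0$, it satisfies
  \begin{align}
    \label{eq:decay}
    \ent^h(U_t)\le\ent^h(U_{t'})\,e^{-(2\lambda^h)^2(t-t')}
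    \quad\text{and}\quad
    \fish^h(U_t)\le\fish^h(U_{t'})\,e^{-(2\lambda^h)^2(t-t')},
  \end{align}
  and for $t>0$,
  \begin{align}
    \label{eq:smoothing}
    \fish^h(U_t)&\le\ent^h(U_0)\,(2\lambda^ht)^{-1},\\
    \label{eq:L1}
    \|U_t-\Pi^h\|_{L^1(\Omega)}&\le\sqrt{2\ent^h(U_0)}\,e^{-2(\lambda^h)^2t}.
  \end{align}
\end{thm}

Beyond calculus and the basic theory of ordinary differential equations,
the only result that we quote in the proof is Pinsker's inequality, and it is used only for \eqref{eq:L1}.

\subsection{Squares vs.\ Bochner identities and couplings}
The difficulty of Theorem \ref{thm:main} lies in the \emph{convex decay inequality}
\begin{align}
  \label{eq:cdi}
  \tag{CDI}
  \dff_U\fish^h[\ons^h_U\dff_U\ent^h]\ge2\lambda^h\,\fish^h(U)\quad\text{for all $U\in\prb(J^h)$}.
\end{align}
In \cite{MM}, the case $d=1$ is taken from the literature on birth and death chains:
either from the Bochner method of Caputo, Dai Pra and Posta \cite{CDPP} (but see Remark \ref{rmk:half}),
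or from Mielke's geodesic convexity estimate \cite{Mielke13}.
The general case is then obtained by a tensorization theorem,
which relies on the analysis of the Hessian of the entropy by Erbar and Maas \cite{EM}.
The most direct alternative that we know of is Conforti's coupling method \cite{Con}, see also \cite{Ped},
which J\"ungel and Schuh \cite{JS} have applied to the Markov chain at hand in any dimension.
There, one constructs a coupled chain on pairs of sites, proves a contraction estimate for its generator,
and combines it with the joint convexity of $\phi$ and a refinement of that convexity.

The proof below needs none of these auxiliary objects, and no summation by parts.
We expand the left-hand side of \eqref{eq:cdi} into a sum over paths of length two,
and use one scalar inequality, Lemma \ref{lem:four}, twice.
The paths that turn a corner are grouped into squares, each of which contributes a non-negative amount.
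A straight path is regarded as half of a \emph{folded} square.
This shows that the straight paths cancel at most the fraction $e^{-\lambda h^2/2}$
of the contribution of the paths that return to their origin.
The remaining fraction gives \eqref{eq:lambdah}.

The ingredients have close precursors.
The four non-negative terms in Lemma \ref{lem:four} appear at the end of the proof of \cite[Corollary 2.4]{CDPP},
where they are reached through a Bochner identity and a second symmetrization;
degenerate squares are implicitly covered by that argument.
Grouping pairs of adjacent edges into squares is an idea of Erbar, Maas and Tetali \cite[Section 3]{EMT},
who use it for the Hessian of the entropy for simple random walks on regular graphs.
Our estimate of the returning paths is a weighted form of an inequality in \cite[Lemma 2.1]{Con},
and the geometric mean plays the same role in \cite[Theorem 5.1]{Mielke13}.
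What we add is the observation that the four-point inequality can be checked directly
and, once folded, makes the surrounding theory unnecessary.

The passage from \eqref{eq:cdi} to the decay estimates is a rearrangement of the argument of
Matthes, McCann and Savar\'e \cite{MMS}, in the form given in \cite[Section 2]{MM}.
We run the Bakry-\'Emery argument \cite{BE} along \eqref{eq:scheme} itself,
which saves the separate analysis of the Fokker-Planck flow.

\subsection{Plan of the paper}
Section \ref{sct:flow} derives decay estimates from a convex decay inequality.
Section \ref{sct:cdi} contains the proof of \eqref{eq:cdi}.
The two are combined in Section \ref{sct:qdd}.

\section{Estimates for the gradient flow of a dissipation functional}
\label{sct:flow}
Let $\mf$ be an open subset of a finite-dimensional affine space,
with symmetric positive semi-definite operators $\ons_u$ that depend smoothly on $u\in\mf$.
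Let $H\ge0$ be a smooth function on $\mf$, and put $I=\dff H[\ons\,\dff H]$.

\begin{prp}
  \label{prp:flow}
  Suppose that $\dff I[\ons\,\dff H]\ge\kappa I$ on $\mf$ for some $\kappa>0$,
  and that $H\to0$ along every sequence on which $I\to0$.
  If $(u_t)_{t\ge0}$ solves $\dot u=-\ons_u\dff_uI$,
  then $e^{\kappa^2t}H(u_t)$ and $e^{\kappa^2t}I(u_t)$ are non-increasing, and $\kappa t\,I(u_t)\le H(u_0)$.
\end{prp}

\begin{proof}
  Along the solution, symmetry of $\ons$ gives $\dot H=-\dff I[\ons\,\dff H]\le-\kappa I$. Hence
  \[
    0\le(\dff I-\kappa\dff H)\big[\ons(\dff I-\kappa\dff H)\big]
    =-\dot I+2\kappa\dot H+\kappa^2I\le-\dot I+\kappa\dot H,
  \]
  and altogether
  \[
    \dot I\le\kappa\dot H\le-\kappa^2I .
  \]
  Thus $e^{\kappa^2t}I$ is non-increasing, and so $I$ and $H$ tend to zero.
  The function $I-\kappa H$ is non-increasing with limit zero, hence non-negative.
  Therefore $\dot H\le-\kappa I\le-\kappa^2H$, and $e^{\kappa^2t}H$ is non-increasing.
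  Finally, $\kappa t\,I(u_t)\le\kappa\int_0^tI(u_s)\dd s\le H(u_0)-H(u_t)\le H(u_0)$.
\end{proof}

\section{The convex decay inequality on the lattice}
\label{sct:cdi}
This section is devoted to the following estimate.

\begin{prp}
  \label{prp:cdi}
  Under the hypotheses \eqref{eq:hyp}, inequality \eqref{eq:cdi} holds with $\lambda^h$ from \eqref{eq:lambdah}.
\end{prp}

\subsection{A four-point inequality}
For $a,b,c>0$, define
\[
  T(a,b,c)=\frac{(a-b)(c-b)}b+\frac{a-b}2\log\frac cb+\frac{c-b}2\log\frac ab .
\]
Then $T(a,b,c)=T(c,b,a)$, and
\begin{align}
  \label{eq:return}
  T(a,b,a)=\frac{(a-b)^2}b+\phi(a,b)\ge0 .
\end{align}

\begin{lem}
  \label{lem:four}
  For positive numbers $a_1,\ldots,a_4$, with indices read modulo $4$,
  \begin{align}
    \label{eq:square}
    \sum_{n=1}^4T(a_{n-1},a_n,a_{n+1})\ge0 .
  \end{align}
  In particular, the choice $(a_1,a_2,a_3,a_4)=(a,b,c,b)$ gives
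  \begin{align}
    \label{eq:folded}
    2\,T(a,b,c)\ge-T(b,a,b)-T(b,c,b).
  \end{align}
\end{lem}

\begin{proof}
  Put $r_n=a_{n-1}a_{n+1}/(a_na_{n+2})$, so that $r_{n+2}=r_n$.
  The rational terms in \eqref{eq:square} add up to
  \[
    \sum_n\big(a_{n+2}r_n-a_{n-1}-a_{n+1}+a_n\big)=\sum_na_n(r_n-1).
  \]
  In the logarithmic terms, $a_n$ is multiplied by
  \[
    \frac12\left(\log\frac{a_{n+2}}{a_{n+1}}+\log\frac{a_{n+2}}{a_{n-1}}-\log\frac{a_{n-1}a_{n+1}}{a_n^2}\right)=-\log r_n .
  \]
  So the sum in \eqref{eq:square} equals $\sum_na_n(r_n-1-\log r_n)$, which is non-negative.
\end{proof}

\subsection{Summation over paths of length two}
By a \emph{path} we mean an ordered triple $(\bj,\bi,\bk)$ of sites in $J^h$ with $\nbh\bj\bi$ and $\nbh\bi\bk$.
Each path is of exactly one of three types:
it is a \emph{corner} if $\bj-\bi\perp\bk-\bi$, it is \emph{straight} if $\bj+\bk=2\bi$, and it is \emph{returning} if $\bj=\bk$.

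The hypotheses \eqref{eq:hyp} are used only in the following two facts.
For a corner, the site $\bl=\bj+\bk-\bi$ belongs to $J^h$,
and additivity of $V$ gives $V_\bj+V_\bk=V_\bi+V_\bl$.
For a straight path with direction $e=\bk-\bi$,
averaging $V(x-he)+V(x+he)\ge2V(x)+\lambda h^2$ over $x\in\omega_\bi$ gives $V_\bj+V_\bk\ge2V_\bi+\lambda h^2$.
With $q=e^{-\lambda h^2/2}$, this means that
\begin{align}
  \label{eq:weights}
  p_\bj p_\bk=p_\bi p_\bl\quad\text{for corners},
  \qquad
  p_\bj p_\bk\le q\,p_\bi^2\quad\text{for straight paths}.
\end{align}

\begin{proof}[Proof of Proposition \ref{prp:cdi}]
  From \eqref{eq:dons} and \eqref{eq:dfish}, with $\rho_\bi=U_\bi/p_\bi^2$, we read off that
  \begin{align*}
    (\ons^h_U\dff_U\ent^h)_\bi&=-\frac{p_\bi}{h^2}\sum_{\bk:\nbh\bk\bi}p_\bk\,(\rho_\bk-\rho_\bi),
    &
    (\dff_U\fish^h)_\bi&=-\frac1{h^2p_\bi}\sum_{\bj:\nbh\bj\bi}p_\bj
    \left(\frac{\rho_\bj-\rho_\bi}{\rho_\bi}+\log\frac{\rho_\bj}{\rho_\bi}\right).
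  \end{align*}
  Pair these vectors and symmetrize in $\bj$ and $\bk$.
  Writing $T_{\bj\bi\bk}=T(\rho_\bj,\rho_\bi,\rho_\bk)$, we get
  \begin{align}
    \label{eq:paths}
    h^{4-d}\,\dff_U\fish^h[\ons^h_U\dff_U\ent^h]
    =\sum_{\text{paths }(\bj,\bi,\bk)}p_\bj p_\bk\,T_{\bj\bi\bk}
    =S_{\mathrm{cor}}+S_{\mathrm{str}}+S_{\mathrm{ret}},
  \end{align}
  where the sum has been split according to the type of the path.

  \emph{Corners.}
  Each corner lies on exactly one unit square of $J^h$.
  A square carries eight corners, two at each vertex,
  and by \eqref{eq:weights} they all have the same weight $p_\bj p_\bk$.
  Their total contribution is thus a positive multiple of the sum in \eqref{eq:square},
  formed with the values of $\rho$ around the square.
  Hence $S_{\mathrm{cor}}\ge0$.

  \emph{Straight paths.}
  By \eqref{eq:folded}, \eqref{eq:return} and \eqref{eq:weights}, a straight path and its reverse together contribute
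  \[
    2p_\bj p_\bk\,T_{\bj\bi\bk}
    \ge-p_\bj p_\bk\,(T_{\bi\bj\bi}+T_{\bi\bk\bi})
    \ge-q\,\big(p_\bi^2\,T_{\bi\bj\bi}+p_\bi^2\,T_{\bi\bk\bi}\big).
  \]
  The last bracket consists of two of the non-negative terms of $S_{\mathrm{ret}}$.
  No term is used twice, because $\bi$ and $\bj$ determine $\bk=2\bi-\bj$.
  Hence $S_{\mathrm{str}}\ge-q\,S_{\mathrm{ret}}$.

  \emph{Returning paths.}
  By \eqref{eq:return} and the inequality of arithmetic and geometric means,
  the two returning paths on an edge $\nbh\bi\bj$ contribute
  \begin{align*}
    p_\bi^2\,T_{\bi\bj\bi}+p_\bj^2\,T_{\bj\bi\bj}
    &=(p_\bi^2+p_\bj^2)\,\phi(\rho_\bi,\rho_\bj)
      +\bigg(\frac{p_\bi^2}{\rho_\bj}+\frac{p_\bj^2}{\rho_\bi}\bigg)(\rho_\bi-\rho_\bj)^2\\
    &\ge2p_\bi p_\bj\bigg(\phi(\rho_\bi,\rho_\bj)+\frac{(\rho_\bi-\rho_\bj)^2}{\sqrt{\rho_\bi\rho_\bj}}\bigg)
    \ \ge\ 4p_\bi p_\bj\,\phi(\rho_\bi,\rho_\bj).
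  \end{align*}
  The last step uses $(a-b)^2=\Lambda(a,b)\,\phi(a,b)$ and $\Lambda(a,b)\ge\sqrt{ab}$,
  which is Jensen's inequality for the integral in \eqref{eq:dons}.
  Hence $S_{\mathrm{ret}}\ge4h^{2-d}\fish^h(U)$.

  Inserting the three bounds into \eqref{eq:paths}, we conclude that
  \[
    \dff_U\fish^h[\ons^h_U\dff_U\ent^h]\ge h^{d-4}(1-q)\,S_{\mathrm{ret}}
    \ge\frac{4(1-q)}{h^2}\,\fish^h(U)=2\lambda^h\,\fish^h(U).\qedhere
  \]
\end{proof}

The next two remarks are not needed for Theorem \ref{thm:main}.

\begin{rmk}
  \label{rmk:half}
  The term $(a-b)^2/b$ in \eqref{eq:return} supplies half of the constant in \eqref{eq:cdi}.
  It is discarded in the proof of \cite[Theorem 3.1]{CDPP}.
  For $d=1$ and $V(x)=\frac\lambda2(x-\frac12)^2$,
  that theorem accordingly gives \eqref{eq:cdi} with $\lambda+O(h^2)$ in place of $2\lambda^h$.
  Of the two one-dimensional arguments offered in \cite{MM},
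  it is therefore the one based on \cite[Theorem 5.1]{Mielke13} that yields the stated rate.
\end{rmk}

\begin{rmk}
  The same argument covers the non-additive potentials of \cite{JS}.
  For a general $V$, give all eight corners of a square the smaller of the weights $p_\bj p_\bk$ and $p_\bi p_\bl$,
  and estimate the excess by \eqref{eq:folded}, as was done for the straight paths.
  This yields $S_{\mathrm{cor}}+S_{\mathrm{str}}\ge-q\,S_{\mathrm{ret}}$ with
  \[
    q=\max_{(\bi,\bj):\,\nbh\bi\bj}\ \frac1{p_\bi^2}
    \bigg(p_\bj p_{2\bi-\bj}+\sum_{\bk:\,(\bj,\bi,\bk)\text{ corner}}\big(p_\bj p_\bk-p_\bi p_{\bj+\bk-\bi}\big)_+\bigg),
  \]
  where $p=0$ outside of $J^h$.
  If $q<1$, which is Assumption (A3) of \cite{JS},
  then \eqref{eq:cdi} follows as above with $\lambda^h=2(1-q)/h^2$.
\end{rmk}

\section{Long-time behavior of the discretized QDD equation}
\label{sct:qdd}

\subsection{Global existence}
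It remains to check that solutions stay positive, and that $\ent^h$ is small when $\fish^h$ is.
The compactness argument is the one from \cite[Section 4.1]{MM}.

\begin{lem}
  \label{lem:compact}
  For each $U_0\in\prb(J^h)$, equation \eqref{eq:scheme} has a unique solution $U:[0,\infty)\to\prb(J^h)$ starting at $U_0$.
  Moreover, $\fish^h(U^n)\to0$ implies $\ent^h(U^n)\to0$ for every sequence $(U^n)$ in $\prb(J^h)$.
\end{lem}

\begin{proof}
  Suppose that $\fish^h(U^n)$ is bounded and that $U^n\to U^*$ in $\setR^{J^h}$.
  The limit is non-negative and has unit mass.
  If it had a vanishing entry, then, $J^h$ being connected,
  there would be an edge $\nbh\bi\bj$ with $U^*_\bi>0=U^*_\bj$.
  This would force $\phi(\rho^n_\bi,\rho^n_\bj)\to\infty$, which is impossible by \eqref{eq:dfish}.
  So the sublevel sets of $\fish^h$ are compact subsets of $\prb(J^h)$.
  The vector field in \eqref{eq:scheme} is smooth and preserves mass, and $\fish^h$ does not increase along solutions.
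  Hence the unique local solution is global.

  If $\fish^h(U^n)\to0$, then every accumulation point of $(U^n)$ lies in $\prb(J^h)$ and is a zero of $\fish^h$.
  At such a point, $\rho$ is constant by \eqref{eq:dfish}, and the constant is $1$ because the mass is $1$.
  Thus $U^n\to\Pi^h$, and $\ent^h(U^n)\to\ent^h(\Pi^h)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Lemma \ref{lem:compact} and Proposition \ref{prp:cdi}, the solution is global,
and Proposition \ref{prp:flow} applies on $\mf=\prb(J^h)$ with $H=\ent^h$, $I=\fish^h$ and $\kappa=2\lambda^h$.
This gives \eqref{eq:decay} and \eqref{eq:smoothing}.
Pinsker's inequality \cite[Lemma 11.6.1]{CT} states that
$\big(\sum_\bi|\mu_\bi-\nu_\bi|\big)^2\le2\sum_\bi\mu_\bi\log(\mu_\bi/\nu_\bi)$
for probability vectors $\mu$ and $\nu$.
For $\mu=h^dU_t$ and $\nu=h^d\Pi^h$, together with \eqref{eq:decay}, it yields
\[
  \|U_t-\Pi^h\|_{L^1(\Omega)}^2\le2\,\ent^h(U_t)\le2\,\ent^h(U_0)\,e^{-4(\lambda^h)^2t},
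\]
which is \eqref{eq:L1}.\qed

\end{document}
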